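\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\V}{\mathbf V}

\begin{document}

\title{Short proofs for gruff ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fern\'andez-Bret\'on and Hru\v s\'ak that $\mathfrak d=\mathfrak c$ yields an ultrafilter on $\mathbb Q$ generated by perfect sets. The same approach replaces their parametrized diamond principle by the corresponding cardinal equality, and handles the Random real model. Some hypothesis is needed: there are no such ultrafilters after adding $\aleph_2$ Silver reals side by side to a model of $\ch$.
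\end{abstract}
\maketitle

\section{Introduction}

Some maximal filters of closed subsets of $\mathbb Q$ are rich enough to decide every subset of $\mathbb Q$. Van Douwen~\cite{vD} studied these points of $\beta\mathbb Q$ and singled out the following kind. We call a set \emph{crowded} if it is nonempty and has no isolated points, \emph{perfect} if it is closed and crowded, and \emph{scattered} if it has no crowded subset.

\begin{definition}
An ultrafilter on $\mathbb Q$ is \textbf{gruff} if each of its members contains a perfect member.
\end{definition}

Van Douwen asked whether $\zfc$ proves that gruff ultrafilters exist, and built one from $\mathrm{cov}(\mathcal M)=\mathfrak c$. Copl\'akov\'a and Hart~\cite{CH} built one from $\mathfrak b=\mathfrak c$. The main theorem of Fern\'andez-Bret\'on and Hru\v s\'ak~\cite{FH} improves both results: $\mathfrak d=\mathfrak c$ is enough. Their paper also has a construction from the diamond principle $\diamondsuit(\mathfrak r_P)$, and one in the Random real model. The latter was withdrawn in a corrigendum, and was recovered for fewer than $\aleph_\omega$ Random reals by Dow and Guzm\'an~\cite{DG}.

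Our purpose is a simpler proof of the main theorem. It consists of the two lemmas below and Section~2. The original proof, whose key lemma is reused in~\cite{F}, shrinks a set to a closed set by deleting intervals controlled by a function. It then takes that function to be undominated, as in Ketonen's construction of P-points~\cite{K}. We keep this plan. Most of the work in~\cite{FH} lies in showing that the shrunken set is crowded and unbounded, by means of a recursively defined bound that tracks the deleted intervals. We use instead the familiar representation of $\mathbb Q$ by finite subsets of $\omega$. The shrinking is then a one-line formula, the bound needs no recursion, and witnesses to crowdedness can be chosen arbitrarily. No separate argument for unboundedness is required.

We also never choose between a set and its complement during a construction, leaving all such choices to Lemma~\ref{criterion}. This gives short proofs of the other two results. Section~3 weakens $\diamondsuit(\mathfrak r_P)$ to $\mathfrak r_P=\aleph_1$, and Section~4 treats the Random real model. Section~5 shows that van Douwen's question has a negative answer. We have not found the theorems of Sections~3 and~5 in the literature; the question is recorded as open in~\cite{BG}.

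By Sierpi\'nski's classical theorem, every countable crowded metric space is homeomorphic to $\mathbb Q$, so we may work in any such space. Note that closures, unions, dense subsets and nonempty relatively open subsets of crowded sets are crowded.

\begin{lemma}\label{split}
Let $K$ be a crowded metric space, $x\in K$, and $K\setminus\{x\}=X_0\cup X_1$. Then for some $i$, the set $X_i\cup\{x\}$ has a crowded subset containing $x$. In particular, the scattered subsets of $K$ form an ideal.
\end{lemma}

\begin{proof}
Let $W$ be the interior of $X_0$. If $x\in\overline W$, then $W\cup\{x\}$ is crowded. Otherwise $U=K\setminus\overline W$ is an open neighbourhood of $x$ in which $X_1$ is dense, so $(U\cap X_1)\cup\{x\}$ is crowded. For the last claim, apply this to a crowded subset of the union of two sets, and then delete $x$.
\end{proof}

Say that $H$ \emph{settles} $A$ if both $H\cap A$ and $H\setminus A$ are closed.

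\begin{lemma}\label{criterion}
Let $\mathscr H$ be a family of subsets of a countable crowded metric space $Z$. Suppose that no finite intersection of members of $\mathscr H$ is scattered, and that every $A\subseteq Z$ is settled by a member of $\mathscr H$. Then $\mathscr H$ extends to a gruff ultrafilter on $Z$.
\end{lemma}

\begin{proof}
Extend $\mathscr H$ to an ultrafilter $u$ with no scattered members. If $A\in u$ is settled by $H\in\mathscr H$, then $C=H\cap A$ is a closed member of $u$. The union $P$ of all crowded subsets of $C$ is perfect, and $C\setminus P$ is scattered. Hence $P\in u$.
\end{proof}

\section{Gruff ultrafilters from $\mathfrak d=\mathfrak c$}

Let $Q$ be the set of nonempty finite subsets of $\omega$, and write $X_*=X\cup\{\varnothing\}$ for $X\subseteq Q$. Give $Q_*$ the topology of the Cantor set. Thus the basic neighbourhoods of $s$ are the sets $\{t\mid t\cap n=s\}$, where $s\subseteq n=\{0,\dots,n-1\}$. Both $Q$ and $Q_*$ are copies of $\mathbb Q$.

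Call $X\subseteq Q$ \emph{large} if $X_*$ has a crowded subset containing $\varnothing$. Then $Q$ is large, and large sets are not scattered. By Lemma~\ref{split}, when a large set is cut into finitely many pieces, one of them is large.

For $X\subseteq Q$ and $g\in\omega^\omega$, define
\[
X^g=\{t\in Q\mid t\cap n\in X_*\text{ for every $n$ such that }t\cap[n,g(n))=\varnothing\}.
\]
Each $n$ imposes a clopen condition on $t$, so $X^g$ is closed in $Q$. Taking $n>\max t$ shows that $X^g\subseteq X$. Also, $X\subseteq Y$ implies $X^g\subseteq Y^g$. The first two facts show that
\[
H(A,g)=A^g\cup(Q\setminus A)^g
\]
settles $A$.

\begin{lemma}\label{key}
For every large $X$ there is $f_X\in\omega^\omega$ such that $X^g$ is large whenever $g$ is increasing and $g\not\le^*f_X$.
\end{lemma}

\begin{proof}
Shrinking $X$, we may assume that $X_*$ is crowded. For each $n$ and each $s\in X_*$ with $s\subseteq n$, choose $t_{s,n}\in X\setminus\{s\}$ with $t_{s,n}\cap n=s$. Let $f_X(n)$ be so big that the finitely many sets $t_{s,n}$ are contained in $f_X(n)$.

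Let $g\not\le^*f_X$ be increasing, and let $s\in(X^g)_*$. Infinitely many $n$ satisfy $s\subseteq n$ and $f_X(n)<g(n)$. We claim that $t=t_{s,n}$ lies in $X^g$ for each such $n$. Suppose that $t$ misses $[k,g(k))$.
\begin{itemize}
\item If $k<n$, then $s\subseteq t$ also misses $[k,g(k))$, so $t\cap k=s\cap k\in X_*$.
\item If $k\ge n$, then $t\subseteq g(n)\subseteq g(k)$, so $t\cap k=t\in X$.
\end{itemize}
This proves the claim. Hence $s$ is not isolated in $(X^g)_*$, and $X^g$ is large.
\end{proof}

\begin{theorem}[\cite{FH}]\label{main}
The equality $\mathfrak d=\mathfrak c$ implies that a gruff ultrafilter exists.
\end{theorem}

\begin{proof}
List the subsets of $Q$ as $A_\alpha$, $\alpha<\mathfrak c$. We recursively choose sets $H_\alpha=H(A_\alpha,g_\alpha)$, keeping all their finite intersections large. Lemma~\ref{criterion} then finishes the proof.

At stage $\alpha$, let $F$ range over the finite intersections of earlier sets $H_\xi$, including $F=Q$. One of $F\cap A_\alpha$ and $F\setminus A_\alpha$ is large; call it $X_F$. There are fewer than $\mathfrak c=\mathfrak d$ sets $F$, so some increasing $g_\alpha$ satisfies $g_\alpha\not\le^*f_{X_F}$ for all of them. Then $F\cap H_\alpha$ contains $(X_F)^{g_\alpha}$, which is large by Lemma~\ref{key}.
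\end{proof}

\section{A cardinal invariant without its diamond principle}

A set is \emph{homogeneous} for $A$ if it is contained in $A$ or disjoint from $A$. A family is \emph{reaping} if it has a homogeneous member for every $A$. A perfect set of rationals is \emph{two-sided} if it accumulates to each of its points from both sides.

The invariant $\mathfrak r_P$ of~\cite{FH} is the least size of a family $\mathscr X$ of unbounded two-sided perfect subsets of $\mathbb Q^+$ with the following property. For every $A$ there is $X\in\mathscr X$ such that one of $X\cap A$ and $X\setminus A$ contains no unbounded two-sided perfect set. The principle $\diamondsuit(\mathfrak r_P)$ implies $\mathfrak r_P\le\aleph_1$ \cite[Prop.~2.5]{MHD}, and we need nothing else from it.

\begin{lemma}\label{reap}
There is a reaping family of at most $\mathfrak r_P$ perfect subsets of $\mathbb Q$. Every reaping family of perfect sets has size at least $\mathfrak d$.
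\end{lemma}

\begin{proof}
First, a dense subset $D$ of an unbounded two-sided perfect set contains another such set. Indeed, enumerate $\mathbb Q^+$ as $\{q_k\mid k<\omega\}$, and enlarge step by step a finite set $F\subseteq D$ and a bounded clopen set $W$ disjoint from it. At step $k$, add to $F$ points of $D\setminus W$: one above $k$, and one within $2^{-k}$ on each side of each old point. Then, if $q_k\notin F$, add to $W$ a bounded clopen neighbourhood of $q_k$ missing $F$. The union of the sets $F$ is as required.

So if $X\in\mathscr X$ works for $A$, one of $X\cap A$ and $X\setminus A$ is not dense in $X$. Hence the nonempty sets $X\cap U$, with $X\in\mathscr X$ and $U$ in a countable clopen base, form a reaping family.

Now take fewer than $\mathfrak d$ perfect sets $P\subseteq Q$. Choose $t_{s,n}\in P$ for $s\in P$, and bounds $f_P$, as in the proof of Lemma~\ref{key}. Let $g$ be increasing and dominated by no $f_P$. Colour $t\in Q$ by the parity of the number of pairs $m<m'$, consecutive in $t$, with $g(m)\le m'$. Given $s\in P$, take $n$ above $\max s$ and $g(\max s)$ with $f_P(n)<g(n)$. Then $t_{s,n}\setminus s\subseteq[n,g(n))$, so $t_{s,n}$ has exactly one more such pair than $s$. Thus no $P$ is monochromatic.
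\end{proof}

The next proof is in the spirit of constructions of remote points; compare~\cite{D}.

\begin{theorem}
If $\mathfrak r_P=\aleph_1$, and in particular if $\diamondsuit(\mathfrak r_P)$ holds, then a gruff ultrafilter exists.
\end{theorem}

\begin{proof}
By Lemma~\ref{reap}, $\mathfrak d=\aleph_1$ and there is a reaping family of $\aleph_1$ perfect sets. Every perfect set is a copy of $\mathbb Q$, so it carries a copy of this family. Closing off, we get a family $\mathscr E\ni\mathbb Q$ of $\aleph_1$ perfect sets such that, for every $A\subseteq\mathbb Q$, each member of $\mathscr E$ has a subset in $\mathscr E$ homogeneous for $A$.

Order the functions $\sigma:\omega\to[\mathscr E]^{<\omega}$ by inclusion at almost all $n$. This order is countably directed. It has a cofinal set of size $\aleph_1$, because $\mathfrak d=\aleph_1$ and each $\sigma$ uses only a countable initial segment of a fixed enumeration of $\mathscr E$. Fix an increasing cofinal sequence $\langle\sigma_\alpha\mid\alpha<\omega_1\rangle$ with $\sigma_0(n)=\{\mathbb Q\}$.

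We work in $Z=\omega\times\mathbb Q$. Let $A\subseteq Z$ have sections $A(n)$. For each $\alpha$ there is $\varphi_A(\alpha)<\omega_1$ such that, for almost all $n$, every member of $\sigma_\alpha(n)$ has a subset in $\sigma_{\varphi_A(\alpha)}(n)$ homogeneous for $A(n)$. Choose a countable limit ordinal $\delta_A$ closed under $\varphi_A$, and put
\[
H_A=\bigcup\{\{n\}\times P\mid n<\omega,\ P\in\sigma_{\delta_A}(n),\ P\text{ homogeneous for }A(n)\}.
\]
Since each $\sigma_{\delta_A}(n)$ is finite, $H_A$ settles $A$.

Given $A_1,\dots,A_k$ with $\delta_{A_1}\le\dots\le\delta_{A_k}$, let $\alpha_0=0$ and $\alpha_i=\varphi_{A_i}(\alpha_{i-1})$. By induction, $\alpha_i<\delta_{A_i}$. For all sufficiently big $n$ we can therefore choose $\mathbb Q=P_0\supseteq P_1\supseteq\dots\supseteq P_k$ with $P_i\in\sigma_{\alpha_i}(n)\subseteq\sigma_{\delta_{A_i}}(n)$ homogeneous for $A_i(n)$, for $1\le i\le k$. Then $\{n\}\times P_k\subseteq\bigcap_iH_{A_i}$, and Lemma~\ref{criterion} applies.
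\end{proof}

As in~\cite{FH}, the ultrafilter can be made a Q-point. A dominating family of interval partitions gives partitions $\Pi_\alpha$ ($\alpha<\omega_1$) of $Z$ into finite sets such that it suffices to include a partial selector of each. Build $\mathscr E$ and the $\sigma_\alpha$ simultaneously, with the usual bookkeeping. Given $\sigma_\alpha$, choose one point at a time a partial selector $S_\alpha$ of $\Pi_\alpha$ that meets each set $\{n\}\times P$, $P\in\sigma_\alpha(n)$, densely. Each of these intersections contains a perfect set $\{n\}\times P'$, by the first construction in Lemma~\ref{reap} with sides and unboundedness ignored. Put $P'$ into $\mathscr E$ and into $\sigma_{\alpha+1}(n)$. The sets $S_\alpha$ can now be added to the family of the $H_A$. In the last paragraph of the proof, treat $S_\alpha$ after the sets $A$ with $\delta_A\le\alpha$ and before the others, passing from $\sigma_\alpha(n)$ to $\sigma_{\alpha+1}(n)$.

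\section{Pathways and the Random real model}

The hypothesis of the next lemma is a version of P.~E.~Cohen's pathways~\cite{Co}.

\begin{lemma}\label{path}
Let $\langle\mathscr A_\alpha\mid\alpha<\omega_1\rangle$ be an increasing sequence of subalgebras of $\mathcal P(Q)$ with union $\mathcal P(Q)$. Suppose that there are $g_\alpha\in\omega^\omega$ such that, for all $X\in\mathscr A_\alpha$,
\begin{enumerate}
\item $X^{g_\alpha}\in\mathscr A_{\alpha+1}$, and
\item if $X$ is large, then so is $X^{g_\alpha}$.
\end{enumerate}
Then a gruff ultrafilter exists.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{criterion} to the sets $H(A,g_\alpha)$ with $A\in\mathscr A_\alpha$. We show that a finite intersection of them is large by induction on the greatest index $\alpha$ involved. The terms with smaller index have a large intersection $F$, and $F\in\mathscr A_\alpha$ by (1). The sets $A$ used with index $\alpha$ cut $F$ into finitely many pieces, and some piece $X\in\mathscr A_\alpha$ is large. The whole intersection contains $X^{g_\alpha}$, which is large by (2).
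\end{proof}

A strong pathway in the sense of~\cite{FH} gives such a sequence. Take the sets coded in its $\alpha$-th term, and an increasing $g_\alpha$ in the next term that is undominated over it. Then (2) holds because $f_X$ can be chosen definably from $X$. This covers the model of the corrigendum, in which $\omega_1$ Cohen reals are added before the Random reals.

Without the Cohen reals, the obstacle is that countable sets of coordinates can overlap in too many ways. We control the overlaps by the following theorem of Todor\v cevi\'c (see~\cite{T,N}). Every infinite $\lambda<\aleph_\omega$ carries a \emph{cofinal Kurepa family}. This is a family $\mathscr K\subseteq[\lambda]^{\aleph_0}$ such that each countable $a\subseteq\lambda$ is contained in a member of $\mathscr K$ and has only countably many traces $a\cap b$ with $b\in\mathscr K$.

\begin{theorem}[\cite{DG}]
Let $\V\vDash\ch$, let $\aleph_0\le\lambda<\aleph_\omega$, and let $r\in2^\lambda$ be generic for the measure algebra. Then $\V[r]$ has a gruff ultrafilter.
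\end{theorem}

\begin{proof}
In $\V$, fix $\mathscr K$ as above, and let $e_a$ be the increasing enumeration of $a\in\mathscr K$. By $\ch$, there is an increasing $\omega_1$-chain of countable $M_\alpha\prec H(\theta)$ covering $H(\omega_1)$, with $\mathscr K\in M_0$ and with increasing functions $g_\alpha\in M_{\alpha+1}$ dominating $M_\alpha\cap\omega^\omega$. Put
\[
\mathscr K_\alpha=\{a\in\mathscr K\mid e_a^{-1}[b]\in M_\alpha\text{ for all }b\in\mathscr K\}.
\]
Since there are only countably many traces on each $a$, we have $\mathscr K=\bigcup_\alpha\mathscr K_\alpha$.

Let $\mathscr A_\alpha$ consist of the sets $B(r\circ e_{a_1},\dots,r\circ e_{a_k})$, where $a_i\in\mathscr K_\alpha$ and $B$ is a Borel map into $\mathcal P(Q)$ coded in $M_\alpha$. These are increasing algebras satisfying (1). They exhaust $\mathcal P(Q)$, since every real of $\V[r]$ is a ground model Borel function of countably many coordinates of $r$.

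For (2), let $X=B(r\circ e_{a_1},\dots,r\circ e_{a_k})\in\mathscr A_\alpha$. The relation $e_{a_i}(\xi)=e_{a_j}(\eta)$ is the order isomorphism between $e_{a_i}^{-1}[a_j]$ and $e_{a_j}^{-1}[a_i]$, so it belongs to $M_\alpha$. Identifying repeated coordinates, we get $X=B'(x)$, where $B'$ is coded in $M_\alpha$ and $x=r\circ\pi$ for an injection $\pi:\omega\to\lambda$ in $\V$. So $x$ is Random over $\V$.

Random forcing is c.c.c.\ and $\omega^\omega$-bounding. By Lemma~\ref{key}, there is thus $h\in\V$ for which it is forced that, if $B'(\dot x)$ is large, then so is $B'(\dot x)^g$ for every increasing $g\not\le^*h$. By elementarity we can take $h\in M_\alpha$, and then $g_\alpha\not\le^*h$. Largeness is $\Sigma^1_1$, hence absolute between $\V[x]$ and $\V[r]$. This gives (2), and Lemma~\ref{path} applies.
\end{proof}

The proof works for every $\lambda$ that carries a cofinal Kurepa family, but it does not restore the withdrawn claim in full.

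\begin{question}
Is there a gruff ultrafilter after adding any number of Random reals to any model of $\ch$?
\end{question}

\section{A model with no gruff ultrafilters}

For $f:Q_*\to\omega$, call $n\in t$ an \emph{$f$-jump} of $t$ if $n>f(t\cap n)$. Let $T_f$ be the set of $t\in Q_*$ with no $f$-jump. This set is discrete, since every $t\ne s$ close enough to $s$ has a jump at $\min(t\setminus s)$. Given a gruff ultrafilter $u$ on $Q_*$, say that $f$ \emph{guards} $X$ if
\[
\{t\mid t\cap n\in X\text{ for every $f$-jump $n$ of }t\}\in u.
\]
In that case every $g\ge f$ guards $X$ too.

\begin{lemma}\label{guard}
Every member of $u$ is guarded by some function. Any finitely many sets guarded by $g$ have a common element in $T_g$.
\end{lemma}

\begin{proof}
Let $C\in u$ be closed. For $s\notin C$, choose $f(s)$ such that $s\subseteq f(s)$ and no $t\in C$ has $t\cap f(s)=s$. Then $t\cap n\in C$ whenever $n$ is an $f$-jump of $t\in C$. So $f$ guards every superset of $C$.

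For the second claim, note that $T_g\notin u$. Pick $t\notin T_g$ in all the members of $u$ that witness the guarding. If $n$ is the first $g$-jump of $t$, then $t\cap n$ is as required.
\end{proof}

A Silver condition is a partial function from $\omega$ to $2$ with coinfinite domain. Countable support products of Silver forcing are proper and $\omega^\omega$-bounding, and are $\aleph_2$-c.c.\ under $\ch$ (see~\cite[\S2]{CGV}). The technique below, of flipping parities at coordinates that play no part in a decision about the ultrafilter, comes from the proofs that these extensions have no P-points~\cite{CG,CGV}.

\begin{theorem}
Assume $\ch$ and let $\kappa\ge\aleph_2$. The countable support product of $\kappa$ copies of Silver forcing forces that there are no gruff ultrafilters.
\end{theorem}

\begin{proof}
Index the product by $\kappa\times Q_*$, with generic reals $x_{\xi,s}\in2^\omega$. Define colourings of $Q_*$ by
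\[
c_\xi(t)=\sum_{n\in t}\ \sum_{j<n}x_{\xi,\,t\cap n}(j)\pmod 2 .
\]
Suppose that $p^*$ forces $\dot u$ to be gruff on $Q_*$. By bounding, each member of $\dot u$ is guarded by a ground model function. For each ground model $h$, fix a maximal antichain below $p^*$ whose members decide such a guard for $Q_*\setminus T_h$. By $\ch$ and the chain condition, all these conditions are supported in $E\times Q_*$ for some $E$ of size at most $\aleph_1$.

For $\xi\in\omega_2\setminus E$, choose $p_\xi\le p^*$, $i_\xi<2$ and $f_\xi$ such that $p_\xi$ forces $f_\xi$ to guard $c_\xi^{-1}(i_\xi)$. By $\ch$ and the $\Delta$-system lemma, there are $\xi\ne\eta$ with $i_\xi=i_\eta=i$ and $f_\xi=f_\eta=f$ such that $p=p_\xi\cup p_\eta$ is a condition and $p(\xi,s)=p(\eta,s)$ for all $s$. Let $h(s)$ be the least number outside the domain of $p(\xi,s)$.

Extend $p$ by a compatible member of the antichain for $h$, which changes nothing at $\xi$ or $\eta$. We obtain a condition $q$ and a function $g>h$, $g\ge f$, such that $q$ forces $g$ to guard each of
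\[
c_\xi^{-1}(i),\qquad c_\eta^{-1}(i),\qquad Q_*\setminus T_h .
\]
Now extend every $q(\xi,s)$ and $q(\eta,s)$ by putting $0$ in all empty places below $g(s)$, with one exception: for $s\in T_h$, put $1$ in place $h(s)$ of $q(\eta,s)$.

Let $t\in T_g\setminus T_h$. Since $t\in T_g$, the new condition decides all summands of $c_\xi(t)$ and $c_\eta(t)$. Corresponding summands differ exactly when $t\cap n\in T_h$ and $j=h(t\cap n)<n$. This happens once, when $n$ is the first $h$-jump of $t$. So $c_\xi(t)\ne c_\eta(t)$. The three displayed sets are thus forced to have no common element in $T_g$, contradicting Lemma~\ref{guard}.
\end{proof}

Together with Theorem~\ref{main}, this shows that the existence of gruff ultrafilters is independent of $\zfc$.

\end{document}
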